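# Ticket Multiplexing: Provably Near-Optimal Entanglement Routing in Quantum Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present ticket multiplexing, a rule that lets flows share quantum memories without conflicting swaps or coordination messages. With deterministic swaps and identical links of $m\ge2$ memory pairs, it achieves a fraction $(1-\sqrt{\ln4/m})^2$ of any throughput vector that an omniscient controller can achieve. This holds for every topology, route length, and number of flows, and a loss of order $1/\sqrt m$ from link capacity is unavoidable. A variant with retries covers probabilistic swaps.

## 1. Introduction

Quantum networks (QNs) build end-to-end entanglement from Einstein–Podolsky–Rosen (EPR) pairs that appear at random times on individual links. A pair waiting for a partner occupies memory and slows its link, which in turn delays other flows. These interactions make throughput hard to predict.

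Abane et al. [1] built the simulator MQNS to evaluate them. Their results are numerical estimates, checked against an approximate model for one swap. On a 13-node network, they found that statistical multiplexing outperformed buffer-space multiplexing only when swaps were coordinated artificially. Otherwise, neighboring repeaters could commit the same pair to different flows. They asked how much coordination is needed, and how multiplexing and swapping should be optimized together.

We replace such estimates by proven upper and lower bounds on the best throughput of an arbitrary network. We use the asynchronous link model of [1], with geometric attempts and finite memories, and without purification. The results are:

- With deterministic swaps, a random schedule shared in advance is enough coordination to come within $O(1/\sqrt m)$ of capacity. The constant does not depend on the topology or the flows.
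- No protocol improves this order in general. Buffer-space multiplexing of $K$ flows needs a memory margin larger by a factor of order $\sqrt K$.
- With probabilistic swaps, a variant approaches the optimum over all swapping orders and multiplexing schemes, up to an explicit signaling cost.

We first review earlier work, then describe the model and protocol. The guarantees and three use cases follow. Proofs are in the Supplementary Materials. All results are analytical.

## 2. Related Work

Mai et al. [2], [3] model finite memories, delays, and cutoffs in detail, but their throughput formulas are approximations for two links. Srikant [4] gives scheduling guarantees with finite buffers for a single switch. Dai et al. [5] and Chakraborty et al. [6] obtain multi-hop rates from linear programs, which omit the blocking caused by finite memory. Barber and Pirandola [7] find that the optimal strategy of [5] keeps pairs queued for long periods.

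Aparicio and Van Meter [8] compare multiplexing schemes by simulation. Van Meter et al. [9] caution that statistical multiplexing might collapse or starve long flows at scale. The closest protocols are those of Kozlowski et al. [10], who label link pairs by circuit and swap matching labels at once, and Skrzypczyk and Wehner [11], who install a central time-division schedule. In classical queueing, size-independent throughput is known for tandem and certain fork-join networks with blocking [12], [13], where every job visits every station.

We borrow labels from [10], service in timestamp order from [14], and random swapping trees from [5], [7]. Keeping a stock of unassigned pairs follows assemble-to-order inventory [15]. Square-root margins [16], exponential martingale bounds [17], and the fourth moment method [18] are classical. Our contribution is a finite-memory guarantee that is uniform over multi-flow networks, together with a converse of the same order. We know of no earlier guarantee of this kind.

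## 3. Design Approach

**Links.** Link $e$ has $m_e$ qubits at each end. An attempt uses one qubit per end, lasts $\tau_e>0$, and succeeds independently with probability $p_e>0$. Both ends learn the result when the attempt finishes, and a failed attempt can be repeated at once. Each link architecture of [1] supplies values of $\tau_e$ and $p_e$.

A qubit released from a pair needs a fixed reset time $d_e\ge0$, which includes the reservation exchange. The mean cycle time and the link capacity are
$$g_e=\tau_e/p_e+d_e,\qquad C_e=m_e/g_e .$$
For convenience, link $e$ starts operating at time $-\tau_e$.

**Flows.** There are finitely many flows, and flow $f$ follows a simple path $P_f$ of at most $L$ links. A swap at node $v$ is instantaneous and succeeds independently with probability $q_v>0$. A flow's throughput is the lower limit, as $H\to\infty$, of its expected number of deliveries by time $H$ divided by $H$.

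**Benchmark.** An *omniscient* protocol sees the whole network's past without delay and may attempt, idle, swap, or discard as it likes.

A swapping order $\sigma$ for a route is a binary tree whose leaves are links and whose internal vertices are repeaters. Let $\pi_{e,\sigma}$ be the product of $q_v$ over the vertices above leaf $e$. Let $\Lambda$ be the set of vectors $(\sum_\sigma x_{f,\sigma})_f$ with $x_{f,\sigma}\ge0$ and
$$\sum_{f:\,e\in P_f}\sum_\sigma \frac{x_{f,\sigma}}{\pi_{e,\sigma}}\le C_e\quad\text{for every }e. \tag{1}$$
This is a tree form of the linear program in [5]. Every omniscient throughput vector lies in $\Lambda$ (Section S1). With deterministic swaps, (1) says that the total rate on each link is at most $C_e$.

## 4. Key Components

### 4.1 Time Scheduling

When it installs routes, the controller chooses rates $x_f$ and distributes shared randomness. This defines independent Poisson processes of rates $x_f$ on $(0,\infty)$. Each point is a *ticket* $j$, with a stamp $s_j$ and a flow $f_j$.

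Each link lists, in stamp order, the tickets whose routes use it. Its ticket rate is $\ell_e=\sum_{f:\,e\in P_f}x_f$. Links with $\ell_e=0$ are ignored.

### 4.2 Memory Management

The qubits of link $e$ are paired into $m_e$ *slots*, and every free slot attempts continuously. No slot belongs to a flow. Instead, **the $n$-th pair heralded on a link receives the $n$-th ticket on that link's list**, with ties broken by slot number.

Both ends see the same heralds, so they compute the same assignment. Repeaters swap only pairs that carry the same ticket. Conflicting swaps are therefore impossible.

### 4.3 Qubit Lifecycle

Let $T_{e,j}$ be the herald time of ticket $j$ on link $e$. In the *basic rule*:

- The repeater between $e$ and $e'$ swaps at time $\max(s_j,T_{e,j},T_{e',j})$.
- An end node measures at time $\max(s_j,T_{e,j})$ and accounts for Pauli corrections afterward.
- A slot restarts $d_e$ after both of its qubits are released.

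No swap waits for news of another swap.

Our analysis allows other causal rules. Let $R_{e,j}$ be the restart time of the slot that carries $j$. It may depend on that ticket's stamp, flow, herald times, and swap outcomes, provided that
$$T_{e,j}\le R_{e,j}\le\Delta_e+\max\mathcal D_{e,j}. \tag{2}$$
Here $\Delta_e\ge d_e$, and $\mathcal D_{e,j}$ consists of at most $\kappa_e$ of the times $s_j$ and $T_{e',j}$, $e'\in P_{f_j}$. Which times are included depends only on $e$ and $f_j$. A ticket must also finish within a bounded time after its stamp and all its heralds have occurred.

| Rule | $\kappa_e$ | $\Delta_e$ |
|---|---|---|
| Basic rule | 4 | $d_e$ |
| Basic rule without waiting for stamps | 3 | $d_e$ |
| Any fixed order, with end nodes waiting for delivery | $L+1$ | $d_e$ plus the largest total signaling time of a ticket |

### 4.4 Retries

When swaps can fail, it pays to rebuild only the segment that was lost. In the *retry rule*, tickets of type $(f,\sigma)$ have rate $x_{f,\sigma}$, and each link keeps its heralded pairs as an unassigned stock.

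At its stamp, a ticket starts to build the root of $\sigma$. To build a vertex, it builds both children and swaps them, repeating on failure. It performs one swap per step. A step lasts $\delta_f$, the time needed to announce an outcome along the route.

A leaf is taken from its link's stock, oldest first, at the start of the step that uses it. If that stock is empty, the ticket is dropped and releases its qubits by the end of the step. Both ends of a link see the same requests in the same order, so again there are no conflicts.

## 5. Evaluation

### 5.1 Throughput and Fidelity

The main result reduces the evaluation of a network to one inequality per link.

**Theorem 1.** *Consider any rule of Section 4.3. Suppose that some $\theta>0$ satisfies*
$$m_e\ge(\ell_e+\theta)\left(\frac{\tau_e}{p_e}+\Delta_e+\frac{\ln\kappa_e}{\theta}\right)\quad\text{for every }e. \tag{3}$$
*Then, for a ticket $j$ of any flow with any given stamp, and any link $e$ on its route,*
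$$\Pr(T_{e,j}>s_j+y)\le e^{-\theta y},\qquad y\ge0. \tag{4}$$
*Every flow $f$ has throughput at least $x_f\prod_v q_v$, where the product is over its repeaters.*

Define
$$M=(\min_e C_e)(\min_e g_e),\qquad \varepsilon=\sqrt{(\ln4)/M}.$$
For identical links, $M=m$.

**Corollary 1.** *Suppose that swaps are deterministic and $\varepsilon<1$. For every $x^*\in\Lambda$, the basic rule gives each flow throughput at least $(1-\varepsilon)^2x_f^*$. It can do so while keeping the long-run mean storage time of each qubit on each route below*
$$w=\big((1-\varepsilon)^{-2}-1\big)\max_e g_e+\frac{1}{\varepsilon(1-\varepsilon)\min_e C_e}.$$

For identical links, the guaranteed fraction exceeds $0.62$ at $m=32$, $0.77$ at $m=100$, and $0.92$ at $m=1000$. It applies to each flow separately, so long flows are not starved.

For identical links we also have $w=O(g/\sqrt m)$, which bounds the effect of decoherence. Suppose that storing a qubit for time $t$ multiplies the Werner parameter by $e^{-t/T_{\rm coh}}$, and let $W_0$ be the end-to-end parameter without storage. A ticket uses at most $2L$ qubits, so Jensen's inequality gives a long-run mean fidelity of at least
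$$\tfrac14\left(1+3W_0e^{-2Lw/T_{\rm coh}}\right).$$
Suppose instead that qubits expire after a time $T_{\rm cut}$ and are released at their usual times. By Markov's inequality, each flow then loses at most a fraction $2Lw/T_{\rm cut}$ of its tickets.

### 5.2 Use Case 1: Memory Management

A link that supplies pairs at rate $\ell_e$ needs at least $\ell_eg_e$ slots, and (3) gives a sufficient number. To first order, memory on a path should therefore be proportional to $g_e$. This quantifies the observation in [1] that slower links benefit from more qubits.

For identical links whose loads $\ell_eg$ are at most $a$, Corollary 1 shows that it suffices to have
$$m\ge\left(\sqrt a+\sqrt{\ln4}\right)^2\approx a+2.35\sqrt a+1.39 . \tag{5}$$
The square-root term is necessary already at one repeater.

**Theorem 2.** *Two links with the same parameters $\tau$, $d$, and $p<1$ meet at a repeater. The repeater devotes $m_1$ and $m_2$ qubits exclusively to swaps between them. Suppose an omniscient protocol performs these swaps at rate $r$, and put*
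$$a=rg,\qquad \chi=\frac{1-p}{2-p},\qquad \phi=\frac{\tau}{pg},\qquad V=\chi(m_1+m_2).$$
*Then*
$$m_1+m_2-2a\ge\frac{(2\chi\phi a)^{3/2}}{\sqrt{3V^2+V}}. \tag{6}$$
*In particular, if $a\ge1$, then $(m_1+m_2)/2\ge a+c_0\sqrt a$ with $c_0=\chi\phi^{3/2}/4$.*

With deterministic swaps, an arbitrarily large network using tickets thus needs the same order of spare memory per link as one optimally controlled repeater.

### 5.3 Use Case 2: Swapping Strategies

With one flow and no waiting for stamps, ticket multiplexing is oldest-first swap-as-soon-as-possible. Take identical links, deterministic swaps, $m\ge2$, and end nodes that measure immediately. The proof of Corollary 1 with $\kappa=3$ gives
$$\frac{(\sqrt m-\sqrt{\ln3})^2}{g}\le\text{throughput}\le\frac mg$$
for a chain of any length.

With probabilistic swaps, the order affects throughput even for large $m$. Let $\pi_{v,\sigma}$ be the product of the success probabilities of $v$ and the vertices above it. Taking maxima over the ticket types in use, define
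$$\beta=\max_{e,\sigma}\frac1{\pi_{e,\sigma}},\qquad h=\max_{f,\sigma}\ \delta_f\sum_v\frac1{\pi_{v,\sigma}}.$$

**Theorem 3.** *Under the retry rule, let $0<\zeta<1$ and suppose that*
$$(g_e+h)\sum_{f:\,e\in P_f}\sum_\sigma\frac{x_{f,\sigma}}{\pi_{e,\sigma}}\le(1-\zeta)^2m_e\quad\text{for every }e.$$
*Then the long-run fraction of flow $f$'s tickets that are dropped is at most*
$$\frac{\beta}{1-\zeta}\sum_{e\in P_f}e^{-\zeta^2m_e/\beta}.$$

Put $m=\min_em_e$ and take $\zeta^2=\beta\ln(\beta Lm)/m$, provided this lies in $(0,1)$. Then every vector of $\Lambda$ is achieved up to the factor
$$\frac{(1-\zeta)^2}{1+h/\min_eg_e}\left(1-\frac1{(1-\zeta)m}\right).$$
For fixed routes and swap probabilities, the loss is $O(\sqrt{\ln m/m})$ plus a signaling cost of at most $h/\min_eg_e$. Up to this loss, solving (1) optimizes multiplexing and swapping together.

### 5.4 Use Case 3: Path Multiplexing

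Take identical links and deterministic swaps. Let $K$ flows of equal rate cross the same two consecutive links, with total load $a\ge K$. Buffer-space multiplexing gives each flow its own qubits. Applying Theorem 2 to each flow and summing shows that every such partition needs
$$m\ge a+c_0\sqrt{Ka}.$$
Ticket multiplexing needs only (5), whatever the value of $K$. The gain from sharing memory is therefore available without runtime coordination of swaps.

Waiting for coordination can cost more than it saves. If every pair must wait a fixed time $\delta>0$ for a message before it is swapped, then (7) below forces $m\ge a(1+\delta/g)$. This exceeds (5) for large $a$.

## 6. Conclusion

For fixed target rates, a shared ticket order is enough to make statistical multiplexing conflict-free. With deterministic swaps, it attains the optimal order of memory margin uniformly over topologies. With probabilistic swaps, retries approach the optimum over all swapping orders, up to their signaling cost.

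Several limitations remain. The constants in (5) and (6) do not match, and they do not separate the two multiplexing schemes at the five-flow scale simulated in [1]. Theorem 3 loses an extra factor $\sqrt{\ln m}$, is informative only for large memories, and has no accompanying fidelity bound. Purification and changing demands are not covered.

# Supplementary Materials

## S1. The Throughput Ceiling

Fix a link, and let $N(H)$ count its heralds by time $H$. The expected number of finished attempts is $\mathbb EN(H)/p$. At a given end of the link, all but at most $m$ of the heralded pairs have been followed by a complete reset. Counting qubit time at that end gives
$$g\,\mathbb EN(H)+\mathbb E[\text{total storage time up to }H]\le m(H+\tau+d). \tag{7}$$
Hence link $e$ produces pairs at rate at most $C_e$.

Choose prices $\nu_e\ge0$. Give a pair that spans a subpath $P$ of a route the value $c(P)=\min_\sigma\sum_{e\in P}\nu_e/\pi_{e,\sigma}$, and give all other pairs value zero. If $P_1$ and $P_2$ meet at $v$, then $q_vc(P_1P_2)\le c(P_1)+c(P_2)$. So only heralds can increase the expected total value of existing and delivered pairs. Any throughput vector $(r_f)$ therefore satisfies
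$$\sum_fr_fc(P_f)\le\sum_e\nu_eC_e .$$

The link loads obtained by splitting each $r_f$ among orders form a compact convex set. If none satisfied (1), a separating hyperplane would give prices $\nu\ge0$ that violate this inequality. Hence $(r_f)\in\Lambda$.

## S2. Proof of Theorem 1 and Corollary 1

The proof rests on the fact that later tickets never delay earlier ones. This makes each link's position in its list a stopping time.

**Dependence on earlier tickets.** Give every slot an infinite sequence of attempt outcomes, and let $\omega$ collect these sequences. Attach swap outcomes to each ticket in advance.

Given $\omega$ and the restart times of a link's first $n$ pairs, the next success time of each slot is determined. The earliest of these is herald $n+1$. Now reveal the network's tickets in stamp order. By induction, the herald times of ticket $j$ are finite and determined by $\omega$ and the earlier tickets. Its restart times are finite and determined once $j$ is revealed. In particular, there is no deadlock.

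Fix a link and drop its subscript. Number its tickets $1,2,\dots$, with stamps $s_n$, herald times $T_n$, and restart times $R_n$, and put $s_0=0$. Let $\mathcal G_n$ be generated by $\omega$ and all network tickets with stamps up to $s_n$. Then $R_n$ and $T_{n+1}$ are $\mathcal G_n$-measurable.

The gap $s_{n+1}-s_n$ is exponential with rate $\ell$, and ticket $n+1$ belongs to flow $f$ with probability $x_f/\ell$. The gap, the flow, and $\mathcal G_n$ are independent. With $\rho=\ell/(\ell+\theta)$, the sequence $\rho^{-n}e^{-\theta s_n}$ is therefore a martingale.

For fixed real $t$, the herald count $N=N(t)$ is a bounded stopping time for $(\mathcal G_n)$. Define
$$u(t)=\mathbb E\,e^{-\theta s_{N(t)}}.$$
For each flow $f$ on the link, the strong Markov property gives
$$\mathbb E\sum_{n>N,\ n\text{ of flow }f}e^{-\theta s_n}=\frac{x_f}{\ell}\,u(t)\sum_{k\ge1}\rho^k=\frac{x_f}{\theta}\,u(t). \tag{8}$$

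**Occupied slots.** Let $O=\#\{n\le N:R_n>t\}$. The numbers $N-n$ for these tickets are distinct nonnegative integers. Since $\rho^{-1}-1=\theta/\ell$,
$$\rho^{-O}=1+\frac\theta\ell\sum_{k=0}^{O-1}\rho^{-k}\le1+\frac\theta\ell\sum_{n\le N}\mathbf 1\{R_n>t\}\rho^{-(N-n)}.$$

Multiply by $e^{-\theta s_N}$ and take expectations. The event $\{N\ge n,\ R_n>t\}$ lies in $\mathcal G_n$. On it, optional stopping replaces $\rho^{-(N-n)}e^{-\theta s_N}$ by $e^{-\theta s_n}$. By (8), the leading term $u(t)$ equals $(\theta/\ell)\,\mathbb E\sum_{n>N}e^{-\theta s_n}$, and every $n>N$ has $R_n\ge T_n>t$. Hence
$$\mathbb E\big[e^{-\theta s_N}\rho^{-O}\big]\le\frac\theta\ell\,\mathbb E\sum_{n\ge1}e^{-\theta s_n}\mathbf 1\{R_n>t\}. \tag{9}$$

**One round.** Let $t\ge-\tau$. Each of the $m-O$ unoccupied slots finishes exactly one attempt in $(t,t+\tau]$, whatever its phase. No other attempt finishes in that interval. Let $\Gamma$ count the successes.

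The next success times of the slots are $\mathcal G_N$-measurable, and so is $\Gamma$. Thus $u(t+\tau)=\mathbb E[e^{-\theta s_N}\rho^\Gamma]$.

Now condition instead on all tickets and on the attempts finished by time $t$. This determines $s_N$ and $O$, and leaves $\Gamma$ binomial with parameters $m-O$ and $p$. With $z=1-p(1-\rho)$,
$$u(t+\tau)=z^m\,\mathbb E\big[e^{-\theta s_N}z^{-O}\big]. \tag{10}$$

**Induction on time.** We claim that
$$u_e(t)\le e^{-\theta t}\quad\text{for every link }e\text{ and every real }t. \tag{11}$$
This holds for $t\le0$ because $u_e\le1$. Suppose that it holds on all links up to time $t_0\ge0$. Fix a link and a time $t$ with $t_0<t+\tau\le t_0+\min_e\tau_e$, so that $-\tau<t\le t_0$.

By (2), $R_n>t$ implies that one of at most $\kappa$ specified times exceeds $t-\Delta$. Split the sum in (9) by flow, and apply a union bound over these times. For flow $f$, each of them contributes at most $(x_f/\theta)e^{-\theta(t-\Delta)}$. For a herald time on link $e'$, this follows from (8) and (11) applied to $e'$. For the stamp, it follows by integrating $x_fe^{-\theta s}$. Summing over flows gives
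$$\mathbb E\big[e^{-\theta s_N}\rho^{-O}\big]\le\kappa e^{\theta\Delta}e^{-\theta t}.$$
The flows enter only through their total rate, which is why neither their number nor the node degrees appear.

Since $\rho\le z<1$, we can write $z=\rho^\gamma$ with $0<\gamma\le1$. Hölder's inequality in (10) gives
$$u(t+\tau)\le z^m\,u(t)^{1-\gamma}\,\mathbb E\big[e^{-\theta s_N}\rho^{-O}\big]^\gamma\le z^m(\kappa e^{\theta\Delta})^\gamma e^{-\theta t}.$$
The right side is at most $e^{-\theta(t+\tau)}$ whenever
$$m\ge\frac{\theta\tau}{\ln(1/z)}+\frac{\theta\Delta+\ln\kappa}{\ln(1/\rho)}.$$
We have $\ln(1/z)\ge p(1-\rho)$ and $\ln(1/\rho)\ge1-\rho=\theta/(\ell+\theta)$, so (3) implies this condition. The induction advances by $\min_e\tau_e$, which proves (11).

**Lateness and throughput.** Conditioning on a ticket at stamp $s$ leaves the law of the earlier tickets unchanged, by the Mecke formula [19]. If $n$ of them use the link, the ticket's herald time is $T_{n+1}$. This time depends only on $\omega$ and the earlier tickets, so its law can be computed in the unconditioned process.

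There, $T_{n+1}>s+y$ implies $s_{N(s+y)}\le s$. By Markov's inequality, this has probability at most $e^{\theta s}u(s+y)\le e^{-\theta y}$, which proves (4).

The expected number of flow-$f$ tickets whose stamps and heralds all occur by time $H$ is thus at least
$$x_f\int_0^H\big(1-Le^{-\theta(H-s)}\big)\,ds\ge x_f(H-L/\theta).$$
A ticket's swap outcomes are independent of its stamp and herald times, so the throughput claim follows. ∎

**Proof of Corollary 1.** Put $x=(1-\varepsilon)^2x^*$. Add one-link dummy flows so that $\ell_e=(1-\varepsilon)^2C_e$ on every link, and take $\theta=\varepsilon(1-\varepsilon)\min_eC_e$. The right side of (3), divided by $m_e=C_eg_e$, is
$$\frac{\ell_e+\theta}{C_e}\left(1+\frac{\ln4}{\theta g_e}\right)\le(1-\varepsilon)\left(1+\frac{\varepsilon}{1-\varepsilon}\right)=1.$$
So Theorem 1 applies.

A qubit on $e$ whose swap partner is on $e'$ is stored for at most $(s_j-T_{e,j})^++(T_{e',j}-s_j)^+$. At an end node, only the first term appears. The second term has mean at most $1/\theta$ by (4).

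For the first term, (4) gives $\mathbb EN(H)\ge\ell(H-1/\theta)$. Every pair is held until its stamp, so (7) yields
$$\limsup_{H\to\infty}\frac1{\ell H}\,\mathbb E\sum_{s_n\le H}(s_n-T_n)^+\le\frac m\ell-g=\big((1-\varepsilon)^{-2}-1\big)g.$$
The flow of ticket $n$ is independent of $(s_n,T_n)$, so the same bound holds for each flow separately. ∎

## S3. Proof of Theorem 2

**Accounting.** At time $t$, divide the repeater's $m_i$ qubits on link $i$ into four groups:

- $A_i$ are attempting.
- $S_i$ store a pair.
- $Z$ are resetting after a swap. This number is the same on both links.
- The remaining $J_i$ are idle or resetting after a discard.

Let $\Gamma_i$ and $D_i$ count heralds and discards in $(t,t+\tau]$. Before operation starts, set $J_i=m_i$.

Write $\langle\cdot\rangle$ for the limit of $H^{-1}\int_0^H\mathbb E(\cdot)\,dt$. All processes below are bounded, so we can take the limit along a sequence on which every average used converges and the swap rate tends to $r$.

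Conservation of pairs gives $p\langle A_i\rangle=r\tau+\langle D_i\rangle$. Also, $\langle Z\rangle=rd$. Hence
$$m_i-a=\langle S_i\rangle+\langle J_i\rangle+\langle D_i\rangle/p. \tag{12}$$

**Imbalance.** Put $b=m_1-m_2$ and $Y=S_1-S_2$, and define
$$\xi=(\Gamma_1-pA_1)-(\Gamma_2-pA_2),\qquad U=p(J_1-J_2)+D_1-D_2.$$
Swaps leave $Y$ unchanged, and $A_1-A_2=b-Y-J_1+J_2$. Therefore
$$Y(t+\tau)=(1-p)Y(t)+pb+\xi(t)-U(t).$$
Let $X(t)=\sum_{k\ge1}(1-p)^{k-1}\xi(t-k\tau)$. Iterating the recursion gives
$$b+X(t)=Y(t)+\sum_{k\ge1}(1-p)^{k-1}U(t-k\tau).$$
Taking absolute values, averaging, and using (12), we obtain
$$\langle|b+X|\rangle\le m_1+m_2-2a. \tag{13}$$

**Moments.** Given the past, $\Gamma_1$ and $\Gamma_2$ are independent binomials with parameters $(A_i,p)$. The terms of $X$ are thus martingale differences. So $\mathbb EX=0$ and
$$V_0:=\langle X^2\rangle=\chi\langle A_1+A_2\rangle,\qquad 2\chi\phi a\le V_0\le V.$$

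In each round of the sum, give every non-attempting qubit an independent dummy trial. Form $\bar X$ in the same way as $X$, but from all real and dummy trials. Its conditional mean given the real process is $X$, so $\mathbb E(b+X)^4\le\mathbb E(b+\bar X)^4$.

The variable $\bar X$ is a weighted sum of independent centered binomials, with variance $V$. The third and fourth cumulants of a Bernoulli trial are at most $p(1-p)$ in absolute value, and the two links contribute third cumulants of opposite signs. So the third cumulant of $\bar X$ has absolute value at most $\chi|b|\le|b|/2$, and its fourth cumulant is at most $V$. Hence
$$\mathbb E(b+X)^4\le b^4+6b^2V+2b^2+3V^2+V\le(3V^2+V)(1+b^2/V)^2.$$

We may assume $a>0$. Hölder's inequality and $V_0\le V$ give
$$\langle|b+X|\rangle\ge\frac{\langle(b+X)^2\rangle^{3/2}}{\langle(b+X)^4\rangle^{1/2}}\ge\frac{(V_0+b^2)^{3/2}}{(1+b^2/V)\sqrt{3V^2+V}}\ge\frac{V_0^{3/2}}{\sqrt{3V^2+V}}.$$
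Together with (13), this proves (6).

Finally, let $a\ge1$. If $m_1+m_2\ge4a$, the last claim of the theorem is immediate. Otherwise $V\le4\chi a$, and $\chi\le1/2$ gives $3V^2+V\le28\chi a^2$. Then (6) yields
$$\frac{m_1+m_2}{2}-a\ge\chi\phi^{3/2}\sqrt{a/14}\ge c_0\sqrt a.\qquad∎$$

## S4. Proof of Theorem 3

**Nominal runs.** Sample each ticket's run as if stocks were unlimited. A pair drawn from link $e$ reaches the end nodes exactly when it survives one swap at each vertex above $e$. Another pair is drawn only if it does not. The number of requests to $e$ is therefore geometric with parameter $\pi=\pi_{e,\sigma}$.

Likewise, vertex $v$ performs $1/\pi_{v,\sigma}$ swaps on average, so a run has mean duration at most $h$. The mean remaining duration from any intermediate state is also at most $h$. This follows by induction on the tree: finishing partly built children takes no longer on average than building them afresh, and a failure at the root restarts the whole run.

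Give each request a *nominal interval*. It starts at the request and continues through the step in which the pair is destroyed or delivered. It then includes a reset and an independent generation time. Given that the request occurs, its mean length is at most $h+g_e$.

Use the same swap outcomes and generation times in the real system. Dropping a ticket only removes requests or releases slots earlier. So whenever a real slot is out of stock after its first generation, the nominal interval of the request that took it is still running. The first generations finish in finite time almost surely and do not affect long-run fractions.

**Occupancy.** Fix $e$, and let $Q(t)$ count the nominal intervals covering time $t$. Choose $\lambda$ so that $\alpha:=1-e^{-\lambda}=\zeta/\beta$. If one ticket has $k$ intervals covering $t$, their request numbers $i$ are distinct, so
$$e^{\lambda k}-1\le(e^\lambda-1)\sum_{i:\ \text{interval }i\text{ covers }t}e^{\lambda(i-1)}.$$
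Request $i$ occurs with probability $(1-\pi)^{i-1}$. The exponential formula for marked Poisson processes [19] therefore gives, with sums over the types that use $e$,
$$\begin{aligned}\ln\mathbb Ee^{\lambda Q(t)}&\le(g_e+h)\sum_{f,\sigma}x_{f,\sigma}(e^\lambda-1)\sum_{i\ge1}\big(e^\lambda(1-\pi_{e,\sigma})\big)^{i-1}\\&=(g_e+h)\sum_{f,\sigma}\frac{x_{f,\sigma}\,\alpha}{\pi_{e,\sigma}-\alpha}\ \le\ (1-\zeta)\alpha m_e.\end{aligned}$$
The last step uses $\pi_{e,\sigma}-\alpha\ge(1-\zeta)\pi_{e,\sigma}$ and the hypothesis of the theorem.

**Drops.** Tag one ticket. By the Mecke formula, the other tickets form the same Poisson process, independent of the tagged run. The tagged ticket's $i$-th request can find link $e$ empty only if at least $m_e-i+1$ intervals of other tickets cover that time. By Markov's inequality and $\lambda\ge\alpha$, the probability that this happens for some $i$ is at most
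$$\sum_{i\ge1}(1-\pi)^{i-1}e^{-\lambda(m_e-i+1)}e^{(1-\zeta)\alpha m_e}\le\frac{e^{-\zeta\alpha m_e}}{\pi-\alpha}\le\frac{\beta}{1-\zeta}\,e^{-\zeta^2m_e/\beta}.$$
A union bound over the route completes the proof. Every ticket that is not dropped delivers one pair. ∎
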